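# State evolution for long-memory orthogonal AMP by a volume comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Takeuchi's state evolution theorem for the general error model of message passing with an orthogonally invariant sensing matrix. The key fact is geometric. After a bounded number of coordinates are deleted, a uniform point on a sphere is uniform on an ellipsoid, so its law can be compared directly with the Gaussian law. This reduces the theorem to Hoeffding's inequality and a single induction. The proof gives almost sure limits for coordinate-dependent Lipschitz functions, with no continuity assumption on their derivatives. The nondegeneracy hypothesis of the original statement is too weak as printed, and we replace it by a necessary and sufficient one.

## 1. Introduction

### Previous proofs

Theorem 1 of Takeuchi [1] extends the state evolution of orthogonal/vector approximate message passing (AMP) [3, 4] to functions of the whole history. A journal version is in [2]. The proof uses the conditioning technique of Bolthausen [5] and Bayati–Montanari [6] in an induction on eight statements. It also needs a calculus of pseudo-Lipschitz functions, three lemmas of [6], and a strong law for dependent variables. That law occupies all of [1, Appendix B] and rests on a theorem of Lyons [7].

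The cleanest later treatments I know of prove neighbouring statements.

- Fan [8] combines conditioning with Wasserstein convergence to analyse rotationally invariant AMP.
- Dudeja, Sen and Lu [9] treat long-memory orthogonal AMP. As stated in [10, Theorem 1], their result assumes continuously differentiable functions that do not depend on the dimension, and side information with a limiting law. It gives convergence in probability.
- Çakmak et al. [12] use Lu's Householder representation [11] to get finite-sample bounds for non-separable functions. They replace the empirical Onsager coefficients by expectations.
- Reeves [13] gives a direct coupling proof for Gaussian matrices, again with deterministic coefficients.

These arguments show that the iterates are close to Gaussian in a Euclidean or weak sense. That controls continuous test functions. But an Onsager coefficient averages the derivative of a Lipschitz function, which need not have an almost everywhere continuous version (see the example following [14, Lemma 7.14]). Dependence on the dimension is a further obstacle: for $\sin(Nz)/N$, moving each coordinate by at most $\pi/N$ can make every derivative equal to 1. So derivatives require a second argument and extra regularity. This also applies to the step in [1] that invokes [6, Lemma 5].

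### What is new

We compare densities instead. Lemma 1 is a law of large numbers on spheres for arbitrary bounded measurable functions, proved by computing one volume. It simplifies the proof in three ways.

1. It replaces both the dependent strong law and the separate argument for derivatives.
2. The errors produced by conditioning never have to be estimated inside a test function. They only move the centre and radius of a sphere.
3. The signal, noise and singular values are absorbed into the functions. No joint limit law or higher moment is carried through the induction.

What remains is one induction statement, common to both modules of [1], with an empty base case. Section 3 is the entire proof. Section 4 discusses nondegeneracy, and Section 5 gives a short proof of the second theorem of [1].

We keep the conditioning idea, since part of the theorem describes a conditional law. Comparing spherical marginals with Gaussian densities is classical [16], and dimension-dependent state evolution appears in [12, 13]. For Gaussian matrices, Yang [15] handles measurable test functions by a different method.

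## 2. The theorem

### The model

Let $A=O\Sigma V^{\mathsf T}$ be the singular value decomposition of the $M\times N$ sensing matrix, with $M/N=\delta$. Let $x$ be the signal and $w$ the noise. Put $\tilde w=O^{\mathsf T}w$, padded with zeros if necessary. We call $(x,w,O,\Sigma)$ the *data*, and write $\langle\cdot\rangle$ for the average over the $N$ coordinates.

The error model of [1] starts from $\tilde q_0=-x$ and sets

$$
b_t=V^{\mathsf T}\tilde q_t,\qquad \tilde m_t=\phi_t-\sum_{s\le t}\langle\partial_s\phi_t\rangle b_s,
$$

$$
h_t=V\tilde m_t,\qquad \tilde q_{t+1}=\psi_t-\sum_{s\le t}\langle\partial_s\psi_t\rangle h_s .
$$

Here $\phi_t=\phi_t(b_0,\dots,b_t,\tilde w)$ and $\psi_t=\psi_t(h_0,\dots,h_t,x)$ act coordinatewise, through functions $\phi_{t,n}$ and $\psi_{t,n}$.

We number the half-steps consecutively:

| $j$ | $u_j$ | $y_j$ | $V_j$ | $f_j$ |
|---|---|---|---|---|
| $2t$ | $\tilde q_t$ | $b_t$ | $V^{\mathsf T}$ | $\phi_t(\cdot,\tilde w)$ |
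| $2t+1$ | $\tilde m_t$ | $h_t$ | $V$ | $\psi_t(\cdot,x)$ |

Let $U_j=(\dots,u_{j-2},u_j)$ and $Y_j=(\dots,y_{j-2},y_j)$ collect the vectors whose index has the parity of $j$. Both matrices are empty for $j<0$. The model becomes

$$
y_j=V_ju_j,\qquad u_{j+1}=f_j(Y_j)-Y_j\langle\nabla f_j(Y_j)\rangle. \tag{1}
$$

### Hypotheses

All limits are almost sure as $N\to\infty$. A bound $O(\cdot)$ holds almost surely for all large $N$, with a nonrandom constant. A sequence of positive semidefinite matrices $K$ is *nondegenerate* if $K^{-1}=O(1)$. Quantities involving such an inverse may be defined arbitrarily for the finitely many $N$ where it does not exist.

An *array* is a list $F=(F_1,\dots,F_N)$ of real Borel functions on $\mathbb R^k$. It may depend on $N$ and, measurably, on the data. For an $N\times k$ matrix $Y$, the vector $F(Y)$ is obtained by applying $F_n$ to row $n$.

An array $F$ is *bounded* if one constant bounds all the $|F_n|$. An array $f$ is *regular* if all the $f_n$ are $L$-Lipschitz for one constant $L$, and $\|f(0)\|=O(\sqrt N)$. Its partial derivatives are any Borel versions bounded by $L$.

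> **(H)** The matrix $V$ is Haar distributed and independent of the data, $\|u_0\|=O(\sqrt N)$, and every $f_j$ is regular.

Assumptions 1–4 of [1] imply (H). Here, as in the proof in [1], the Lipschitz constants of $\phi_{t,n},\psi_{t,n}$ and their values at the origin are understood to be uniformly bounded for each $t$. The same convention applies to test functions. Then

$$
\|f_j(0)\|\le C_j(\sqrt N+\|x\|+\|w\|). \tag{2}
$$

Assumption 3 gives $\|w\|^2=O(N)$. By Assumption 2, the $x_n$ are independent with bounded $(4+\epsilon)$th moments. The Marcinkiewicz–Zygmund and Markov inequalities show that $\|x\|^2$ exceeds its mean by $N$ with probability $O(N^{-1-\epsilon/4})$. Hence $\|x\|^2=O(N)$.

### State evolution

The symbol $\mathbb E$ integrates over auxiliary Gaussian variables, with the data fixed. Put $\bar u_0=u_0$ and $\bar U_j=(\dots,\bar u_{j-2},\bar u_j)$, and define recursively

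$$
K_j=\frac1N\,\mathbb E\,\bar U_j^{\mathsf T}\bar U_j,\qquad
\bar u_{j+1}=f_j(G_j)-G_j\,\mathbb E\langle\nabla f_j(G_j)\rangle, \tag{3}
$$

where $G_j$ has $N$ independent $\mathcal N(0,K_j)$ rows. Since $K_{j-2}$ is the leading block of $K_j$, we take $G_j$ to be $G_{j-2}$ with one column added.

The matrices $K_j$ depend only on $N$ and the data, and need not converge. By regularity and induction, $K_j=O(1)$.

Let $\mathcal F_j$ be the $\sigma$-field generated by the data and $y_0,\dots,y_{j-1}$.

**Theorem 1.** *Assume (H). The matrices $U_j^{\mathsf T}U_j/N$ are all nondegenerate if and only if the $K_j$ are all nondegenerate. In that case the following hold for every $j\ge0$.*

**(a)** *Let $\hat\beta=(U_{j-2}^{\mathsf T}U_{j-2})^{-1}U_{j-2}^{\mathsf T}u_j$ and $u_j^\perp=u_j-U_{j-2}\hat\beta$. Let the columns of $\Phi$ be an $\mathcal F_j$-measurable orthonormal basis of the orthogonal complement of the columns of $(Y_{j-2},U_{j-1})$. Then*

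$$
y_j=Y_{j-2}\hat\beta+Y_{j-2}\,o(1)+U_{j-1}\,o(1)+\Phi\omega ,
$$

*with $\mathcal F_j$-measurable coefficients $o(1)$. Given $\mathcal F_j$, the vector $\omega$ is uniform on a sphere centred at $0$, and $\|\omega\|^2=\|u_j^\perp\|^2+o(N)$. Under the assumptions of [1], the entries of $\omega$ have bounded $(4+\epsilon)$th moments.*

**(b)** $Y_j^{\mathsf T}Y_j=U_j^{\mathsf T}U_j$.

**(c)** *For every regular array $f$,*

$$
\frac1N\,Y_j^{\mathsf T}\big(f(Y_j)-Y_j\langle\nabla f(Y_j)\rangle\big)\to0 .
$$

**(d)** *$U_j^{\mathsf T}U_j/N=K_j+o(1)$. In particular, its eigenvalues eventually lie between two positive constants.*

**(e)** *If $F$ is a bounded array, or $F_n=f_ng_n$ with $f,g$ regular, then*

$$
\langle F(Y_j)\rangle-\mathbb E\langle F(G_j)\rangle\to0. \tag{4}
$$

### Relation to the statement in [1]

Parts (a)–(c) are (A-a)–(A-c) of [1] when $j=2\tau$, and (B-a)–(B-c) when $j=2\tau+1$. Part (d) gives (A-d) at $j=2\tau+1$ and (B-d) at $j=2\tau+2$. Part (e) is additional and includes the mean-square error.

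We read two points as the proof in [1] does. In (a), it is the direction of $\omega$ that is independent of the past, and the norm identity holds up to $o(N)$. In (A-d) and (B-d), the inverse sign on the Gram matrix is a misprint.

By the first assertion of Theorem 1, nondegeneracy of the $K_j$ is equivalent to the conclusions (A-d) and (B-d). So we prove the theorem of [1] in every case in which it is true. Section 4 shows that the printed hypotheses do admit cases in which it is false.

## 3. The proof

We use three classical facts.

- **Archimedes' theorem.** The orthogonal projection of a uniform point on the unit sphere of $\mathbb R^{m+2}$ onto an $m$-dimensional subspace is uniform on the unit ball of that subspace. (It is rotation invariant, and its squared length has the $\mathrm{Beta}(m/2,1)$ law.)
- **Hoeffding's inequality.** A sum of $m$ independent variables with values in $[-1,1]$ deviates from its mean by more than $s$ with probability at most $2e^{-s^2/(2m)}$.
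- **Stein's identity.** If $Z\sim\mathcal N(0,K)$ with $K$ invertible, and $f$ is Lipschitz, then $\mathbb E[Zf(Z)]=K\,\mathbb E\nabla f(Z)$.

Below, $\zeta$ is a standard normal variable.

### 3.1 A law of large numbers on spheres

**Lemma 1.** *Fix $k\ge0$ and $0<\varepsilon\le1$, put $\eta=\varepsilon^2/64$, and let $N\ge N_0(k,\varepsilon)$. Let $\theta$ be uniform on the unit sphere of a subspace $S\subset\mathbb R^N$ of codimension at most $k$. Let $\nu=a+r\theta$, where*

$$
\|a\|\le\eta\sqrt N,\qquad |r-\sqrt N|\le\eta\sqrt N. \tag{5}
$$

*Then, for all Borel functions $F_n:\mathbb R\to[-1,1]$,*

$$
\mathbb P\Big(\Big|\sum_{n=1}^N\big(F_n(\nu_n)-\mathbb EF_n(\zeta)\big)\Big|>\varepsilon N\Big)\le2e^{-\varepsilon^2N/16}.
$$

*Proof.* Let $m=\dim S-2$, and let $\Pi$ be the orthogonal projection onto $S$. The principal $m\times m$ minors of $\Pi$ sum to the $m$th elementary symmetric function of its eigenvalues, which is $\binom{m+2}{m}\ge1$. There are at most $N^{k+2}$ such minors. So some set $I$ of $m$ coordinates has $\det\Pi_{II}\ge N^{-k-2}$.

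The coordinate map $T:S\to\mathbb R^I$ satisfies $TT^*=\Pi_{II}$. It is therefore an orthogonal projection onto an $m$-dimensional subspace, followed by a linear bijection that multiplies volume by $\sqrt{\det\Pi_{II}}$. By Archimedes' theorem, $\nu_I$ is uniform on an ellipsoid. By Stirling's formula, the volume of this ellipsoid is

$$
\sqrt{\det\Pi_{II}}\;\frac{\pi^{m/2}r^m}{\Gamma(m/2+1)}\ \ge\ (2\pi e)^{m/2}(1-\eta)^Ne^{-o(N)},
$$

where the $o(N)$ term depends only on $k$ and $N$.

The ellipsoid lies within distance $(1+2\eta)\sqrt N$ of the origin. So the standard Gaussian density on it is at least

$$
(2\pi)^{-m/2}e^{-(1+2\eta)^2N/2}.
$$

The product of these two lower bounds is at least $e^{-(3\eta+3\eta^2)N-o(N)}\ge e^{-4\eta N}$. Hence, for a standard Gaussian vector $g\in\mathbb R^I$ and every Borel set $B$,

$$
\mathbb P(\nu_I\in B)\le e^{4\eta N}\,\mathbb P(g\in B).
$$

The coordinates outside $I$ contribute at most $2(k+2)\le\varepsilon N/2$ to the sum in the lemma. With $g$ in place of $\nu_I$, the remaining sum exceeds $\varepsilon N/2$ in absolute value with probability at most $2e^{-\varepsilon^2N/8}$, by Hoeffding's inequality. Multiplying by $e^{4\eta N}=e^{\varepsilon^2N/16}$ finishes the proof. ∎

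### 3.2 Each new iterate is uniform on a sphere

Put $X_j=(U_{j-2},Y_{j-1})$ and $X_j'=(Y_{j-2},U_{j-1})$. These matrices have $j$ columns, are $\mathcal F_j$-measurable, and satisfy $V_jX_j=X_j'$. Write $X^\perp$ for the orthogonal complement of the columns of $X$.

Call a random isometry between two Euclidean spaces *uniform* if its matrix in orthonormal bases is Haar distributed. The next lemma is the conditioning step of [3, 4].

**Lemma 2.** *Given $\mathcal F_j$, the restriction $W:X_j^\perp\to(X_j')^\perp$ of $V_j$ is uniform.*

*Proof.* For $j=0$ this is (H). Assume it for $j$, condition on $\mathcal F_j$, and let $p$ be the projection of $u_j$ onto $X_j^\perp$. Learning $y_j$ is the same as learning $Wp$.

Composing $W$ with an orthogonal map of $X_j^\perp$ that fixes $p$ changes neither the law of $W$ nor the value of $Wp$. So, given $Wp$, the restriction

$$
W:\ X_j^\perp\cap p^\perp\ \to\ (X_j')^\perp\cap(Wp)^\perp
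$$

has a law invariant under all orthogonal maps of its domain. It is therefore uniform, and so is its inverse. This inverse is the restriction of $V_{j+1}$ to $X_{j+1}^\perp$. ∎

### 3.3 The induction statement

Call $Y_j$ **typical** if (4) holds for every bounded array and for $F_n(z)=\|z\|^2$. Empty matrices are typical.

**Lemma 3.** *If $Y_j$ is typical and $K_j$ is nondegenerate, then (c) and (e) hold at index $j$, and*

$$
\frac{Y_j^{\mathsf T}Y_j}{N}=K_j+o(1),\qquad
\frac{Y_j^{\mathsf T}U_{j+1}}{N}=o(1),\qquad
\frac{U_{j+1}^{\mathsf T}U_{j+1}}{N}=K_{j+1}+o(1). \tag{6}
$$

*Proof.* Part (e) follows by truncation. Constants cancel in (4), so take $F_n=f_ng_n-f_n(0)g_n(0)$. With $a_n=|f_n(0)|+|g_n(0)|$, we have

$$
|F_n(z)|\le C(a_n+\|z\|)\|z\|,\qquad \sum_na_n^2=O(N).
$$

Let $\chi_n(z)$ be the indicator of $a_n+\|z\|>R$. The arrays $F_n(1-\chi_n)$ and $\|z\|^2(1-\chi_n)$ are bounded, so they satisfy (4). By subtraction, so does $\|z\|^2\chi_n$.

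Since $\chi_n\le(a_n+\|z\|)/R$, the Gaussian average of $\|z\|^2\chi_n$ is $O(1/R)$, and hence so is its empirical average. By Cauchy–Schwarz, both averages of $|F_n|\chi_n$ are $O(R^{-1/2})$, with constants independent of $R$. Letting $R\to\infty$ through the integers proves (e).

The coordinate functions form regular arrays, so (e) gives the first relation in (6). For regular $f$, apply in turn (e) for products, Stein's identity, and (e) for the bounded arrays $\partial_sf$:

$$
\frac{Y_j^{\mathsf T}f(Y_j)}N=K_j\,\mathbb E\langle\nabla f(G_j)\rangle+o(1)
=\frac{Y_j^{\mathsf T}Y_j}N\,\langle\nabla f(Y_j)\rangle+o(1).
$$

This is (c).

Every column of $U_{j+1}$ has the form $f(Y_j)-Y_j\langle\nabla f(Y_j)\rangle$ with $f$ regular. Indeed, earlier arrays simply ignore the later variables, and $u_0$ is a constant array. So (c) gives the second relation in (6).

The corresponding column of $\bar U_{j+1}$ is $f(G_j)-G_j\mathbb E\langle\nabla f(G_j)\rangle$. Expanding the inner product of two columns and applying (e) to each average gives the third relation. ∎

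### 3.4 The induction

We show that **if $K_0,\dots,K_j$ are nondegenerate, then $Y_j$ is typical.** By induction, $Y_{j-1}$ and $Y_{j-2}$ are typical. Thus (6) holds at index $j-1$; for $j=0$ it holds by the definition of $K_0$.

Write a row of $G_j$ as

$$
(Z',\;Z'\beta+\sigma\zeta),
$$

where $Z'$ is a row of $G_{j-2}$ and $\zeta$ is independent of $Z'$. The coefficients $\beta$ and $\sigma>0$ depend only on $N$ and the data. By nondegeneracy, $\beta$, $\sigma$ and $1/\sigma$ are $O(1)$.

Put $v=(u_j-U_{j-2}\beta)/\sigma$. Since $\mathbb E\zeta^2=1$ and $\mathbb E[Z'\zeta]=0$, the relations (6) give

$$
\frac{\|v\|^2}N\to1,\qquad \frac{X_j^{\mathsf T}v}N\to0,\qquad
\frac{X_j^{\mathsf T}X_j}N=\begin{pmatrix}K_{j-2}&0\\0&K_{j-1}\end{pmatrix}+o(1).
$$

So the projection of $v$ onto the columns of $X_j$ is $X_j\gamma$ with $\gamma=o(1)$. Applying $V_j$ gives

$$
y_j=Y_{j-2}\beta+\sigma\nu,\qquad \nu=V_jv=X_j'\gamma+V_j(v-X_j\gamma). \tag{7}
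$$

By Lemma 2, given $\mathcal F_j$, the last term is uniform on a sphere in $(X_j')^\perp$, a subspace of codimension at most $j$. The radius is $\|v-X_j\gamma\|=(1+o(1))\sqrt N$. The shift has norm $\|X_j'\gamma\|=\|X_j\gamma\|=o(\sqrt N)$. Thus, for each $\varepsilon$, condition (5) is an $\mathcal F_j$-measurable event that holds almost surely for all large $N$.

Let $F$ be a bounded array, scaled so that $|F_n|\le1$, and let $z_n$ be row $n$ of $Y_{j-2}$. Apply Lemma 1, conditionally on $\mathcal F_j$, to the functions

$$
s\mapsto F_n(z_n,\;z_n\beta+\sigma s).
$$

The probability that (5) holds and the deviation exceeds $\varepsilon N$ is summable in $N$. By Borel–Cantelli, applied for each rational $\varepsilon$,

$$
\langle F(Y_j)\rangle=\langle\bar F(Y_{j-2})\rangle+o(1),\qquad
\bar F_n(z):=\mathbb EF_n(z,\;z\beta+\sigma\zeta).
$$

Now $\bar F$ is itself a bounded array, because $\beta$ and $\sigma$ do not depend on $V$. Since $Y_{j-2}$ is typical,

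$$
\langle\bar F(Y_{j-2})\rangle=\mathbb E\langle\bar F(G_{j-2})\rangle+o(1)=\mathbb E\langle F(G_j)\rangle+o(1).
$$

Finally, $Y_j=V_jU_j$ and (6) give $\operatorname{tr}Y_j^{\mathsf T}Y_j/N=\operatorname{tr}K_j+o(1)$, which is (4) for $\|z\|^2$. So $Y_j$ is typical.

### 3.5 Conclusion of the proof

Suppose that all the $K_j$ are nondegenerate. Then Lemma 3 gives (c), (d) and (e). Part (b) holds because $V_j$ is orthogonal.

Part (a) is equation (7), with $\Phi\omega=\sigma V_j(v-X_j\gamma)$. Indeed, (d) gives $\hat\beta=\beta+o(1)$, and both $\|\omega\|^2/N$ and $\|u_j^\perp\|^2/N$ equal $\sigma^2+o(1)$.

For the moment bound in (a), note that $\omega=\Phi^{\mathsf T}y_j$. By (1) and (2),

$$
\|\omega\|\le\|u_j\|\le C_j'(\sqrt N+\|x\|+\|w\|).
$$

With $p=4+\epsilon$, the right side has $L^p$ norm $O(\sqrt N)$ under the assumptions of [1]. A coordinate of a uniform unit vector in dimension at least $N-j$ has $L^p$ norm $O(N^{-1/2})$. Conditioning on $\mathcal F_j$ now gives the bound.

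Conversely, suppose that $j$ is the first index for which $K_j$ is degenerate. Then $Y_{j-1}$ is still typical, so $U_j^{\mathsf T}U_j/N=K_j+o(1)$ by (6). This matrix is therefore degenerate too. Theorem 1 is proved. ∎

## 4. The nondegeneracy condition

Assumption 1 of [1] asks that $\phi_t$ not be a linear combination of $b_0,\dots,b_t$ plus a function of $\tilde w$, and likewise for $\psi_t$. This does not imply (A-d).

For example, take $\phi_t=|b_0|$ and $\psi_t=|h_t|$ for all $t$. The assumption holds, but $\tilde m_1=\tilde m_0$. So (A-d) fails at $\tau=1$, and the regression coefficient in (B-a) is undefined at $\tau=2$. Also $h_1=h_0$, so the test function $\max(h_0,h_1)$ in (B-c) has no derivative at any row.

The stated purpose of the assumption is that $\tilde m_t$ should really depend on the iterates, including the newest one. The following quantitative form of that requirement suffices. For memoryless functions it is Assumption 1 made uniform in $N$.

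**Proposition 2.** *Assume (H) and $N/\|x\|^2=O(1)$. Write the argument of $f_{j,n}$ as $(z',z)$, where $z$ is the last variable. Suppose that for each $j$ there are a cube $\mathcal C$ and a constant $c>0$ such that, almost surely for all large $N$,*

$$
\frac1N\sum_{n=1}^N\int_{\mathcal C}\big(f_{j,n}(z',z)-\alpha z-r_n(z')\big)^2\,dz'\,dz\ \ge\ c
$$

*for all $\alpha\in\mathbb R$ and all Borel functions $r_n$. Then every $K_j$ is nondegenerate.*

*Proof.* The claim holds for $K_0=\|x\|^2/N$. Suppose it holds for $K_0,\dots,K_j$. With $\det K_{-1}=1$, the Schur complement formula gives

$$
\frac{\det K_{j+1}}{\det K_{j-1}}=\min_\beta\frac1N\,\mathbb E\|\bar u_{j+1}-\bar U_{j-1}\beta\|^2. \tag{8}
$$

By (3), entry $n$ of the vector on the right has the form $f_{j,n}(Z',Z)-\alpha Z-r_n(Z')$, where $(Z',Z)\sim\mathcal N(0,K_j)$. The density of this law is bounded below on $\mathcal C$. So (8) is bounded below by a positive constant. Since $K_{j+1}=O(1)$, it is nondegenerate. ∎

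**Remark (degenerate cases).** Part (b) always holds. Part (c) also survives if each of the arrays $f_i$ and $f$ has gradients with a modulus of continuity $\rho$ independent of $n$, $N$ and the data. This follows by the usual perturbation device (cf. [17]).

For $i=0,1,\dots$ in turn, add a vector $\varepsilon s_i$ to $u_i$ and to $\bar u_i$. Choose $s_i$ of norm $\sqrt N$, orthogonal to the columns of $\mathbb E\bar U_i$ as they stand before this addition. This only adds data-dependent constants to $u_0$ and to the arrays, so (H) still holds. Now $s_i^{\mathsf T}\mathbb E(\bar u_i-\bar U_{i-2}\beta)=\varepsilon N$ for every $\beta$. Hence $K_0$ and all the ratios (8) are at least $\varepsilon^2$, and (c) holds for the perturbed recursion.

The gradients are bounded, so we may take $\rho$ concave. Jensen's inequality then gives

$$
\|\langle\nabla f(Y)\rangle-\langle\nabla f(Y')\rangle\|\le\rho\big(\|Y-Y'\|_F/\sqrt N\big).
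$$

So each step of (1), and the expression in (c), is uniformly continuous on bounded sets for the norm $\|\cdot\|_F/\sqrt N$, uniformly in large $N$. Letting $\varepsilon\to0$ through the rationals proves (c).

## 5. The theorem on AMP

Put $c=1/\delta$ and $\Lambda=\Sigma^{\mathsf T}\Sigma=\operatorname{diag}(\lambda_n)$. The AMP error model of [1] defines $m_t=\phi_t$ by

$$
m_t=(I-\Lambda)b_t-c\,\xi_{t-1}b_{t-1}+\Sigma^{\mathsf T}O^{\mathsf T}w
+\xi_{t-1}\big((1+c)I-\Lambda\big)m_{t-1}-c\,\xi_{t-1}\xi_{t-2}m_{t-2}.
$$

Vectors with negative indices are zero. The scalars $\xi_t$ are average derivatives of Lipschitz denoisers, so they are bounded. As in [1], they are held fixed when $\phi_t$ is differentiated.

Let $\mu$ be the Marchenko–Pastur law for $A^{\mathsf T}A$. It has mean 1 and compact support in $[0,\infty)$. Its transform $\tilde\eta(a)=\int(1+a\lambda)^{-1}d\mu(\lambda)$ satisfies the standard equation [18]

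$$
\tilde\eta=\frac{\delta}{\delta+a(\tilde\eta+\delta-1)},\qquad a\ge0. \tag{9}
$$

**Theorem 3** ([1, Theorem 2]). *Suppose that $N^{-1}\operatorname{tr}\Lambda^k\to\int\lambda^kd\mu$ for all $k\le T$. Then $\langle\partial_s\phi_t\rangle\to0$ for all $s\le t<T$. Consequently $\tilde m_t=m_t+(b_0,\dots,b_t)\,o(1)$.*

*Proof.* Define polynomials by

$$
p_0=1,\qquad p_1=1-\lambda,\qquad p_{k+1}=(1+c-\lambda)p_k-cp_{k-1}.
$$

Differentiating the recursion for $m_t$ gives

$$
\partial_s\phi_{t,n}=\xi_s\cdots\xi_{t-1}\;p_{t-s+1}(\lambda_n).
$$

Since $p_{t-s+1}$ has degree at most $T$, it suffices to show that $\int p_k\,d\mu=0$ for all $k\ge1$.

Following [1], substitute $z=1-\tilde\eta(a)$. Then (9) reads $z=a(1-z)(1-cz)$. For small $a>0$, uniformly on the support of $\mu$,

$$
\sum_{k\ge0}p_k(\lambda)z^k=\frac{1-cz}{(1-z)(1-cz)+\lambda z}=\frac1{(1-z)(1+a\lambda)}.
$$

The right side has $\mu$-integral $\tilde\eta(a)/(1-z)=1$. As $a$ varies, $z$ fills an interval $(0,z_0)$. Comparing coefficients of $z^k$ finishes the proof. ∎
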